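\documentclass[a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\S}{\mathcal{S}}
\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title{The Error Probability of the Maximized Lod Score and the Weak-Type Constant of the Noise Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For unlinked loci, the likelihood ratio at a fixed recombination fraction reaches a level $A$ with probability at most $1/A$. This bound is traditionally also applied to the likelihood ratio maximized over the recombination fraction. We settle whether that step is valid. It is valid, in finite samples, for any combination of phase-known meioses, the usual phase-unknown backcross sibships and affected sib pairs. It is not valid in general. It fails in a pedigree with nine members, and for every $A>1$ the worst-case error probability is at least $\min(1,2/A)$. These results rest on the weak type $(1,1)$ constant of the maximal noise operator on the hypercube, which we show to be $1$ for increasing functions and at least $2-o(1)$ for arbitrary ones. The same construction gives the lower bound $2-o(1)$ for the heat maximal operator and for the centered Hardy--Littlewood operator over Euclidean balls in high dimension.
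\end{abstract}

\section{Introduction}
\label{sec:intro}

The lod score is the classical measure of evidence for genetic linkage. It is the decimal logarithm of the likelihood ratio between a recombination fraction $\theta$ and the null value $1/2$. Since Morton (1955), a score of $3$ has been the conventional threshold, supported by the fact that a likelihood ratio reaches $A$ with probability at most $1/A$ under the null hypothesis. This inequality goes back, in genetics, to Haldane and Smith (1947), and it is called the universal bound by Royall (2000). It holds for every pedigree and every sample size.

The universal bound concerns a value of $\theta$ chosen in advance, whereas the reported score is maximized over $\theta$. Chotai (1984) points out that Morton's argument does not justify this practice, and studies chi-squared approximations instead. The level $10^{-3}$ is nevertheless commonly quoted as a conservative one for a maximized score of $3$; see Ott (1999) for a discussion. For independent and identical phase-known meioses this is correct by Chernoff's inequality. For general pedigrees we know of neither a proof nor a counterexample.

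\smallskip

In this paper, we answer the question in the negative and identify a large class of designs for which the answer is positive. The link to analysis is that recombination acts on inheritance vectors as the noise operator $T_\rho$ on the hypercube. The question is therefore whether $f\mapsto\sup_\rho T_\rho f$ is of weak type $(1,1)$ with constant one. Maximal operators on the hypercube are studied by Harrow, Kolla and Schulman (2014). Their Euclidean counterpart is the subject of the question of Stein and Str\"omberg (1983), whether the weak type constants of the centered maximal operator over balls are bounded in the dimension. On the line the constant is $(11+\sqrt{61})/12\approx1.57$ (Melas, 2003), and for cubes in place of balls the constants are unbounded (Aldaz, 2011).

\smallskip

Our positive result uses a first-passage decomposition in which stochastic monotonicity replaces the martingale property, in the spirit of the demimartingale inequalities of Newman and Wright (1982). The closest earlier result we know is that of Ming, Shen and Wang (2026), who obtain the universal bound for a product of independent e-values optimized over a common betting fraction.

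Our negative result adapts an idea of Ornstein (1968), also used by Tao (2015): mass that has made the maximal function large at an early time spreads out and lowers the mass required at a later time. Their examples have state spaces designed to delay an arbitrary function. The hypercube offers no such freedom, and we build a delay from an exponential martingale instead. This yields the factor $2$. We do not determine the exact worst-case factor, nor whether it is finite, and we do not resolve the question of Stein and Str\"omberg.

\smallskip

Section~\ref{sec:setting} fixes the model. Section~\ref{sec:valid} treats the designs for which the bound holds. The lower bound on weak-type constants is given in Section~\ref{sec:weak} and is turned into statements about pedigrees in Section~\ref{sec:fail}. Section~\ref{sec:summary} concludes, and all proofs are collected in Appendix~\ref{sec:proofs}.

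\section{Setting and Notation}
\label{sec:setting}

We equip $Q_m=\{-1,1\}^m$ with the uniform distribution and call $f\geq0$ a \emph{density} if $\E f=1$. For $\rho\in[0,1]$, the noise operator is
$$
T_\rho f(v)=\E f(v_1\zeta_1,\dots,v_m\zeta_m),
$$
where the $\zeta_i$ are independent signs with mean $\rho$. It multiplies a \emph{parity} $\prod_{i\in I}v_i$ by $\rho^{|I|}$.

We use the standard two-locus model in the formulation of Kruglyak et al.\ (1996). A \emph{design} consists of one or several pedigrees, a single-locus trait model, the observed trait values, and the set of individuals typed at the marker. Founder alleles are independent, within and across loci. All probabilities are conditional on the trait values.

If there are $m$ meioses, the inheritance vectors $U,V\in Q_m$ record which of the two parental alleles is transmitted in each meiosis, at the trait locus and at the marker, respectively. Given the trait values, $U$ has some density $f$. The vector $V$ is obtained from $U$ by changing each sign independently with probability $\theta\in[0,1/2]$. Hence $V$ has density $T_\rho f$ with $\rho=1-2\theta$, and $\rho=0$ means no linkage.

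We take the marker to be fully informative, in the sense that all founder alleles are distinct. Up to the names of these alleles, the marker data $Y$ take finitely many values. Their distribution is denoted by $\P_\rho$, and the likelihood ratio and the maximized lod score are
\begin{equation}\label{eq:L}
L_\rho=\frac{d\P_\rho}{d\P_0}=\E_0\big[T_\rho f(V)\mid Y\big],\qquad
Z=\log_{10}\max_{0\leq\rho\leq1}L_\rho .
\end{equation}
If everybody is typed, then $L_\rho=T_\rho f(V)$. The inequality under investigation is
\begin{equation}\label{eq:morton}
\P_0(Z\geq\log_{10}A)\leq\frac1A\qquad\text{for all }A>1.
\end{equation}

\section{Designs for which the bound holds}
\label{sec:valid}

Consider distributions $(\P_\rho)_{\rho\in[0,1]}$ on a finite set, with likelihood ratios $L_\rho$ relative to $\P_0$. We call this family \emph{monotone} if the set carries a preorder such that
\begin{itemize}
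\item every $L_\rho$ is an increasing function, and
\item $\P_\rho(B)$ is increasing in $\rho$ for every upper set $B$.
\end{itemize}
Here and below, ``increasing'' is meant in the weak sense.

\begin{theorem}[Maximal inequality]\label{thm:max}
Every monotone family satisfies
$$
\P_0\big(L_\rho\geq A\text{ for some }\rho\big)\leq\frac1A\qquad\text{for all }A>0.
$$
\end{theorem}

The usefulness of the condition lies in the fact that it can be checked one pedigree at a time.

\begin{proposition}[Monotone designs]\label{prop:monotone}
The following families are monotone.
\begin{enumerate}
\item\label{it:parity} $L_\rho=T_\rho f$, where the density $f$ is an increasing function of signed parities $\chi_1,\dots,\chi_k$ over disjoint sets of meioses.
\item\label{it:sibship} $L_\rho(v)=\frac12\prod_{i=1}^s(1+\rho a_iv_i)+\frac12\prod_{i=1}^s(1-\rho a_iv_i)$, where $|a_1|=\dots=|a_s|\leq1$.
\item\label{it:mix} $(1-\gamma)\P_0+\gamma\P_\rho$, for a monotone family $(\P_\rho)$ and fixed $\gamma\in[0,1]$.
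\item\label{it:prod} Products of finitely many monotone families.
\end{enumerate}
\end{proposition}

Part~\ref{it:parity} contains a phase-known meiosis with arbitrary penetrances, for which $L_\rho=1+\rho av$. It also contains an affected sib pair. There, $\chi_1$ and $\chi_2$ indicate sharing of the paternal and the maternal allele, and $f$ increases with the number of shared alleles (Suarez, Rice and Reich, 1978). Part~\ref{it:sibship} is a backcross sibship of unknown phase in which the trait is fully penetrant or only affected children are scored. Part~\ref{it:mix} allows for a given proportion of unlinked families.

\begin{corollary}[Validity of the bound]\label{cor:valid}
Inequality \eqref{eq:morton} holds for every independent collection of the families in Proposition~\ref{prop:monotone}. If the collection consists of phase-known meioses and sibships as in part~\ref{it:sibship}, then moreover
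\begin{equation}\label{eq:support}
\P_{\rho_0}\Big(\max_\rho L_\rho\geq A\,L_{\rho_0}\Big)\leq\frac2A
\qquad\text{for all }\rho_0\in[0,1)\text{ and }A>1.
\end{equation}
\end{corollary}

Thus, in the latter designs, the values of $\theta$ whose lod score is within one unit of the maximum form a confidence set with coverage at least $80\%$ at every $\theta>0$, whatever the sample size. Two units give $98\%$.

\begin{remark*}
The constant in \eqref{eq:morton} cannot be lowered: $m$ fully informative phase-known meioses give equality at $A=2^m$. In analytic terms, part~\ref{it:parity} shows that the weak type $(1,1)$ constant of $\sup_\rho T_\rho$ on nonnegative increasing functions equals $1$ in every dimension.
\end{remark*}

\section{A lower bound for weak-type constants}
\label{sec:weak}

We now remove the monotonicity assumption. The construction works for two semigroups at once. By a \emph{system} we mean either a cube $Q_m$ with $P_t=T_{e^{-t}}$, or a torus $(\R/2\pi\mathbb Z)^m$ with the heat semigroup $P_t=e^{t\Delta}$. Both carry the uniform probability measure $\P$.

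\begin{theorem}[The factor two]\label{thm:two}
Let $A>1$ and $\delta>0$. For each of the two kinds of system there are a dimension $m$, a bounded density $F$ and a finite set $\T\subset(0,\infty)$ such that
$$
\P\Big(\max_{t\in\T}P_tF>A\Big)>\min\Big(1,\frac2A\Big)-\delta .
$$
\end{theorem}

The idea is the following. Suppose that a function of mean $\alpha$ has maximal function close to $1$ almost everywhere. We construct a set $S$ of small measure $\mu$ and a second function, of mean $\mu$, whose evolution reaches $1$ on $S$, but only after the semigroup has forgotten $S$. We then place a greatly accelerated copy of the first function on the complement of $S$. This copy takes care of the complement at once, and its mass has spread over $S$ by the time the second function acts. Removing the first function from $S$ saves mass $\alpha\mu$, while the second one needs only about $(1-\alpha)\mu$. Something is gained as long as $\alpha>1/2$.

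For a maximal operator $M$ on $\R^n$, let $w(M)$ be the smallest constant such that the Lebesgue measure of $\{Mh>\lambda\}$ is at most $w(M)\|h\|_1/\lambda$ for all $h\in L^1(\R^n)$ and $\lambda>0$.

\begin{corollary}[Heat kernel and Euclidean balls]\label{cor:balls}
Let $H_nh=\sup_{t>0}e^{t\Delta}|h|$, and let $M_n$ be the centered Hardy--Littlewood maximal operator over Euclidean balls in $\R^n$. Then
$$
\liminf_{n\to\infty}w(M_n)\geq\liminf_{n\to\infty}w(H_n)\geq2 .
$$
\end{corollary}

\section{Designs for which the bound fails}
\label{sec:fail}

We begin with a small example under an ordinary disease model. The trait locus has two equally frequent alleles, and the probability of being affected is $0$, $0.05$ or $0.10$ for $0$, $1$ or $2$ copies of the disease allele. The pedigree has the founders $1,2,4,5,8$ and the matings
$$
1\times2\to3,\qquad 3\times4\to6,\qquad 5\times4\to7,\qquad 6\times8\to9 .
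$$
Individuals $1,7,9$ are affected, $3$ and $6$ are unaffected, and the status of the others is unknown. Everybody except $1$ and $2$ is typed at the marker.

\begin{proposition}[A pedigree with nine members]\label{prop:nine}
In this design, $\max_\rho L_\rho>1.0001$ for every outcome of the marker data. In particular $Z>0$ with probability one, and the bound $1/A$ fails for $1<A\leq1.0001$.
\end{proposition}

The violation in this example is small and occurs far below the thresholds used in practice. To treat arbitrary thresholds, we show that pedigrees impose no restriction on the density.

\begin{proposition}[Every density is approximately realized]\label{prop:real}
Let $f$ be a density on $Q_m$ and $\eps>0$. There is a design with a single pedigree, a diallelic trait locus and a trait with finitely many values, in which the marker data determine $m$ coordinates $V$ of the inheritance vector and $L_\rho=T_\rho\tilde f(V)$ for a density $\tilde f$ with $\|\tilde f-f\|_\infty<\eps$.
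\end{proposition}

Together with Theorem~\ref{thm:two}, this gives the answer to our question.

\begin{theorem}[Failure at every threshold]\label{thm:fail}
For every $A>1$, the supremum of $\P_0(Z\geq\log_{10}A)$ over all designs with a diallelic trait locus is at least $\min(1,2/A)$.
\end{theorem}

Hence no bound below $0.002$ is valid for a maximized lod score of $3$ in all designs, and a score of $0.3$ can be nearly certain in the absence of linkage.

\begin{remark*}
The pedigrees behind Theorem~\ref{thm:fail} are very large, and their penetrances are chosen for the purpose. The theorem excludes a universal guarantee. It does not suggest that the threshold $3$ is too liberal in typical studies.
\end{remark*}

\section{Summary and conclusions}
\label{sec:summary}

Maximizing the lod score over the recombination fraction preserves the universal bound whenever the design is monotone, a property that the classical designs have and that survives pooling of independent families. Without such a property the bound is false at every threshold, and the error probability can come arbitrarily close to twice its nominal value. The underlying lower bound of $2$ for weak-type constants also applies to the heat semigroup and to averages over Euclidean balls in high dimension. By \eqref{eq:L} and Proposition~\ref{prop:real}, finding the worst-case factor for fully typed pedigrees is tied to finding the weak type $(1,1)$ constant of the noise semigroup, whose exact value we leave open.

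\appendix
\section{Appendix -- Proofs}
\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:valid}}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Since the sample space is finite, the event in question equals $E_k$ for suitable $\rho_1<\dots<\rho_k$, where
$$
E_j=\bigcup_{l\leq j}\{L_{\rho_l}\geq A\},\qquad E_0=\emptyset .
$$
Put $\rho_0=0$. Each $E_j$ is an upper set, and $L_{\rho_j}\geq A$ on $E_j\setminus E_{j-1}$. Therefore
$$
\P_{\rho_j}(E_j)=\P_{\rho_j}(E_{j-1})+\P_{\rho_j}(E_j\setminus E_{j-1})
\geq\P_{\rho_{j-1}}(E_{j-1})+A\,\P_0(E_j\setminus E_{j-1}).
$$
Summation over $j$ gives $A\,\P_0(E_k)\leq\P_{\rho_k}(E_k)\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
\ref{it:parity} We order the outcomes by comparing $(\chi_1,\dots,\chi_k)$ coordinatewise. Let $d_j$ be the number of meioses in $\chi_j$. The $\chi_j$ are independent uniform signs, and $T_\rho$ acts on them as independent noise with correlations $\rho^{d_j}$. Such noise preserves increasing functions, so $L_\rho$ is increasing.

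For a function $h$ of $(\chi_1,\dots,\chi_k)$, let $\partial_jh$ be half the difference of its values at $\chi_j=1$ and $\chi_j=-1$. Expanding in products of the $\chi_j$ shows that $\rho\,\frac{d}{d\rho}L_\rho=\sum_jd_j\chi_j\,\partial_jL_\rho$. For an upper set $B$ we obtain
$$
\rho\frac{d}{d\rho}\P_\rho(B)=\sum_{j=1}^kd_j\,\E\big[\partial_j\ind_B\;\partial_jL_\rho\big]\geq0 .
$$

\ref{it:sibship} After changing signs we may assume that $a_i=a\geq0$ for all $i$. We order the outcomes by $D=|\sum_iv_i|$. For $\rho a<1$,
$$
L_\rho=(1-\rho^2a^2)^{s/2}\cosh(Dh_\rho),\qquad h_\rho=\operatorname{artanh}(\rho a).
$$
If $\rho\geq\rho'$, the derivative of $\log(L_\rho/L_{\rho'})$ with respect to $D$ is $h_\rho\tanh(Dh_\rho)-h_{\rho'}\tanh(Dh_{\rho'})\geq0$. So $L_\rho/L_{\rho'}$ is increasing in $D$, which implies both requirements. The case $\rho a=1$ follows by continuity.

\ref{it:mix} Both requirements are preserved under this mixture.

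\ref{it:prod} We use the product order. A product of nonnegative increasing functions is increasing. All sections of an upper set are upper sets, so its probability does not decrease when the parameter is raised in one factor at a time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:valid}]
The first claim follows from Theorem~\ref{thm:max} and Proposition~\ref{prop:monotone}. For the second, note that a phase-known meiosis has likelihood ratio $1+\rho av$, where we may take $a\geq0$. For it, as for a sibship, $L_\rho/L_{\rho_0}$ is increasing in the outcome if $\rho\geq\rho_0$ and decreasing if $\rho\leq\rho_0$. The same is then true for products. Hence the path of distributions from $\rho_0$ to $1$ is a monotone family with base measure $\P_{\rho_0}$. So is the path from $\rho_0$ to $0$, with the order reversed. Applying Theorem~\ref{thm:max} to both paths gives \eqref{eq:support}.
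\end{proof}

\subsection{Proofs for Section~\ref{sec:weak}}

We fix one of the two kinds of system and use only the following properties. All functions are bounded and measurable.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A product of systems is a system, and $P_t$ acts on each factor separately.
\item\label{P2} For every system $X$ and every perfect square $d$ there is a measure-preserving map $\phi_d$ from another system onto $X$ such that $P_t(h\circ\phi_d)=(P_{dt}h)\circ\phi_d$. On the cube, take the parities of disjoint blocks of $d$ coordinates. On the torus, take $x\mapsto\sqrt d\,x$.
\item\label{P3} We have $\|P_th-\E h\|_2\leq e^{-t}\|h\|_2$, and $P_th\to h$ in $L^1$ as $t\to0$.
\item\label{P4} There is a function $\xi$ with $|\xi|\leq\sqrt2$, $\E\xi=0$, $\E\xi^2=1$ and $P_t\xi=e^{-t}\xi$, namely $v_1$ or $\sqrt2\cos x_1$.
\end{enumerate}

The first lemma provides a function that nearly attains the universal bound, and does so only after its level set has been forgotten.

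\begin{lemma}[Delayed function]\label{lem:delay}
Let $\mu\in(0,1)$ and $\eta>0$. There are a system, a density $g$ and a finite set $\S\subset(0,\infty)$ such that $S=\{\max_{t\in\S}P_tg\geq1/\mu\}$ satisfies
$$
|\P(S)-\mu|\leq\eta\qquad\text{and}\qquad\sum_{t\in\S}\E\big|P_t\ind_S-\P(S)\big|\leq\eta^2 .
$$
\end{lemma}

\begin{proof}
Let $W$ be a standard Brownian motion and $b=\log(1/\mu)$. The variable $\sup_{s>0}(W_s-s/2)$ is standard exponential, so it exceeds $b$ with probability $\mu$. By continuity of the paths, we can choose $\nu>0$ and $K\in\mathbb N$ such that
\begin{equation}\label{eq:walk}
\P\Big(\max_{1\leq j\leq K}\sum_{l\leq j}\big(\sqrt\nu X_l-\nu/2\big)\geq b\Big)
\end{equation}
is within $\eta/3$ of $\mu$, where $X_1,\dots,X_K$ are independent and standard normal.

For an integer $R$, put $\lambda_l=R^{2l}$, $s_j=R^{-2j-1}$ and $a_{lj}=e^{-\lambda_ls_j}$. As $R\to\infty$, $a_{lj}$ tends to $1$ if $l\leq j$ and to $0$ otherwise. A maximum of finitely many non-degenerate normal variables has no atoms. We can therefore fix $R$ such that
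\begin{equation}\label{eq:gauss}
\P\Big(\max_{1\leq j\leq K}\sum_{l=1}^K\big(\sqrt\nu\,a_{lj}X_l-\nu a_{lj}^2/2\big)\geq b\Big)
\end{equation}
is within $\eta/3$ of \eqref{eq:walk}. Next we fix $t_0>0$ with $Ke^{-t_0}\leq\eta^2$ and set $\S=\{t_0+s_1,\dots,t_0+s_K\}$.

Let $N\geq2\nu e^{2\lambda_Kt_0}$. By \ref{P1}, \ref{P2} and \ref{P4}, there are copies $\xi_{li}$ of $\xi$, for $l\leq K$ and $i\leq N$, which live on distinct factors of a system and satisfy $P_t\xi_{li}=e^{-\lambda_lt}\xi_{li}$. Then
$$
g=\prod_{l=1}^K\prod_{i=1}^N\Big(1+\sqrt{\nu/N}\,e^{\lambda_lt_0}\xi_{li}\Big)
$$
is a density, and
$$
P_{t_0+s_j}g=\prod_{l=1}^K\prod_{i=1}^N\Big(1+\sqrt{\nu/N}\,a_{lj}\xi_{li}\Big).
$$
We use $\log(1+x)=x-x^2/2+O(|x|^3)$, the central limit theorem and the law of large numbers. They show that, as $N\to\infty$, the logarithms of these $K$ functions converge jointly in distribution to the $K$ sums in \eqref{eq:gauss}. For large $N$, $\P(S)$ is thus within $\eta/3$ of \eqref{eq:gauss}, which proves the first claim. By \ref{P3}, each of the $K$ terms in the second claim is at most $e^{-t_0}$, whatever the value of $N$.
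\end{proof}

We call $\alpha\in(0,1]$ \emph{attainable} if for every $\eps>0$ there are a system, a function $f\geq0$ with $\E f=\alpha$ and a finite set $\T\subset(0,\infty)$ such that
\begin{equation}\label{eq:attain}
\P\Big(\max_{\tau\in\T}P_\tau f>1-\eps\Big)>1-\eps .
\end{equation}
The constant function shows that $1$ is attainable.

\begin{lemma}[Recursion]\label{lem:rec}
If $\alpha$ is attainable and $\mu\in(0,1)$, then $\alpha'=\mu+(1-\mu)^2\alpha$ is attainable.
\end{lemma}

\begin{proof}
Let $\eps\in(0,1)$ and take $f$ and $\T$ as in \eqref{eq:attain}. Take $g$, $\S$ and $S$ from Lemma~\ref{lem:delay} with $\eta=\eps(1-\mu)/2$, and put
$$
\beta=(1-\mu)\alpha,\qquad c=\frac{1-\mu}{\P(S^c)} .
$$
The choice of $\eta$ gives $1-\eps\leq c\leq2$. For a perfect square $d$, define on the product system
$$
f_d(x,y)=c\,\ind_{S^c}(x)f(\phi_d(y))+(1-\beta)\mu\,g(x).
$$
Its mean is $\beta+(1-\beta)\mu=\alpha'$. With $z=\phi_d(y)$ we have
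$$
P_tf_d(x,y)=c\,P_t\ind_{S^c}(x)\,P_{dt}f(z)+(1-\beta)\mu\,P_tg(x).
$$
The joint distribution of $(x,z)$ does not depend on $d$, so we can regard these functions as random variables on one fixed space. Letting $d\to\infty$, we obtain from \ref{P3} the following limits in probability:
\begin{align}
P_{\tau/d}f_d\;\geq\;c\,P_{\tau/d}\ind_{S^c}(x)\,P_\tau f(z)&\longrightarrow c\,\ind_{S^c}(x)\,P_\tau f(z)&&\text{for }\tau\in\T,\label{eq:early}\\
P_tf_d&\longrightarrow c\,\alpha\,P_t\ind_{S^c}(x)+(1-\beta)\mu\,P_tg(x)&&\text{for }t\in\S.\label{eq:late}
\end{align}
Let $G(x,z)$ be the maximum of these finitely many limits.

If $x\notin S$ and $z$ belongs to the event in \eqref{eq:attain}, then \eqref{eq:early} gives $G>(1-\eps)^2>1-2\eps$.

Now let $x\in S$. By Markov's inequality and Lemma~\ref{lem:delay}, outside a set of $x$ of measure at most $\eta$ we have $P_t\ind_{S^c}(x)\geq\P(S^c)-\eta$ for all $t\in\S$. Choose $t\in\S$ with $P_tg(x)\geq1/\mu$. Since $c\alpha\P(S^c)=\beta$, \eqref{eq:late} gives
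$$
G\geq\beta-2\eta+(1-\beta)>1-2\eps .
$$

Altogether, $\P(G>1-2\eps)>1-2\eps$. For large $d$, the function $f_d$ and the set of times $\S\cup\{\tau/d:\tau\in\T\}$ therefore satisfy \eqref{eq:attain} with $3\eps$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Iterating Lemma~\ref{lem:rec} from $\alpha=1$ with a fixed $\mu$ gives attainable values that converge to the fixed point $1/(2-\mu)$. As $\mu$ is arbitrary, there are attainable values arbitrarily close to $1/2$.

Choose a dyadic rational $p\in(0,1]$ with $\min(1,2/A)-\delta/2<p<2/A$. Then choose an attainable $\alpha$ with $\alpha pA<1$, and $\eps\in(0,\delta/2)$ with $\alpha pA<1-\eps$. Take $f$ and $\T$ as in \eqref{eq:attain}, and a set $B$ of measure $p$ in another system. The function
$$
F_d(x,y)=\frac{\ind_B(x)\,f(\phi_d(y))}{\alpha p}
$$
is a density. As in \eqref{eq:early}, $P_{\tau/d}F_d$ converges in probability to $\ind_B(x)P_\tau f(z)/(\alpha p)$ for each $\tau\in\T$. The maximum of these limits exceeds $(1-\eps)/(\alpha p)>A$ with probability greater than $p(1-\eps)$. Since $p(1-\eps)>\min(1,2/A)-\delta$, any sufficiently large $d$ proves the claim.
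\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balls}]
The Gaussian kernel is an average of normalized indicators of centered balls. Hence $H_nh\leq M_nh$, which gives the first inequality.

For the second, let $\delta>0$. Take $F$ and $\T$ from Theorem~\ref{thm:two} for the torus, with $A=2$. There is $\kappa>0$ such that $\max_{t\in\T}P_tF>2+\kappa$ on a set of measure greater than $1-\delta$. For any $n\geq m$, regard $F$ as a periodic function on $\R^n$. For an integer $R$, let $h_R$ equal $F$ on the cube $C_R=[0,2\pi R]^n$ and $0$ elsewhere, so that $\|h_R\|_1=|C_R|$.

Because $F$ is bounded and $\T$ is finite, $e^{t\Delta}h_R-e^{t\Delta}F$ tends to $0$ as $R\to\infty$, uniformly over $t\in\T$ and over the points of $C_R$ at distance at least $\sqrt R$ from its boundary. It follows that $|\{H_nh_R>2\}|\geq(1-\delta-o(1))|C_R|$. Thus $w(H_n)\geq2(1-\delta)$ for all $n\geq m$.
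\end{proof}

\subsection{Proofs for Section~\ref{sec:fail}}

\begin{proof}[Proof of Proposition~\ref{prop:nine}]
Let $u=1$ if $9$ receives from $6$ the allele that $6$ received from $4$, and $u=-1$ otherwise. Let $w=1$ if $6$ and $7$ receive the same allele from $4$, and $w=-1$ otherwise. These are parities over disjoint sets of one and two meioses. The marker data determine the values of $u$ and $w$ at the marker. They carry no further information on $V$, since the parental origins of the marker alleles of $3,4,5,8$ are unknown. By \eqref{eq:L}, it suffices to find the density of $(u,w)$ at the trait locus.

We code the trait alleles by $\pm1$. For genotype $(x,y)$, the probabilities of being affected and unaffected are proportional to $1+(x+y)/2$ and $1+h(x+y)$, respectively, where $h=-1/38$.

Let $y$ be the allele that $3$ transmits to $6$. If it comes from $1$, the trait values of $1$ and $3$ give it the weight $(1+y/2)(1+hy)$. If it comes from $2$, the weight is $1+h/2+hy$. The average of the two is proportional to $1+ry$, where
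$$
r=\frac{1/4+h}{1+h/2}=\frac{17}{75}.
$$

Let $x$ be the allele that $4$ transmits to $6$. After averaging over all other alleles, individual $7$ contributes the factor $1+kx$, with $k=1/2$ if $w=1$ and $k=0$ otherwise. Individual $9$ contributes $1+x/2$ if $u=1$ and $1+y/2$ otherwise. Multiplying by $(1+ry)(1+h(x+y))$ and averaging over $x$ and $y$, we get the likelihood
$$
\ell(u,w)=\begin{cases}
(1+rh)(1+k/2)+h(k+1/2)&\text{if }u=1,\\
(1+r/2)(1+hk)+h(r+1/2)&\text{if }u=-1.
\end{cases}
$$
At $(u,w)=(1,1),(1,-1),(-1,1),(-1,-1)$, the values of $5700\,\ell$ are $6932.5$, $5591$, $6153.5$ and $6237$. Expanding in $1,u,w,uw$ and applying $T_\rho$ yields
$$
L_\rho=1+\frac{133\,\rho\,u+1258\,\rho^2w+1425\,\rho^3uw}{24914}.
$$
For the four outcomes, in the same order, take $\rho=1$, $1/20$, $1/2$ and $1$. The numerator then equals $2816$, $3.326875$, $69.875$ and $34$. Each of these numbers exceeds $3$, and $3/24914>0.0001$.
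\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Mixing $f$ with the constant density, we may assume that $f>0$. Let the trait locus have two equally frequent alleles, one of which we count. We may assign to each individual $I$ an arbitrary nonzero vector $e^I=(e_0,e_1,e_2)$ of nonnegative weights for the three genotypes. Indeed, we let $I$ exhibit a trait value of its own, with penetrances $e^I/C$ for a large common constant $C$, and add one unobserved trait value that takes up the remaining probability.

Take a man whose father is forced by his weights to have two copies of the allele and whose mother is forced to have none. His wife also has none, and they have $m$ daughters. These individuals are typed. The number $x_i\in\{0,1\}$ of copies carried by daughter $i$ equals $1$ exactly if she receives the grandpaternal allele from her father. We identify $x$ with the trait inheritance vector of these $m$ meioses. The marker data determine the corresponding vector $V$.

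For each $z\in\{0,1\}^m$, add an untyped male founder whose weights restrict him to $y_z\in\{0,1\}$ copies. Let him have one untyped child with each of the daughters. A child with weights $(e_0,e_1,e_2)$, where $e_0>0$, contributes a factor $K(x_i,y_z)$ with
$$
K(0,0)=e_0,\qquad K(0,1)=K(1,0)=\frac{e_0+e_1}2,\qquad K(1,1)=\frac{e_0+2e_1+e_2}4 .
$$
The cross ratio
$$
\frac{K(0,0)K(1,1)}{K(0,1)K(1,0)}=\frac{e_0(e_0+2e_1+e_2)}{(e_0+e_1)^2}
$$
takes all values in $(0,1]$ when $e_2=0$, and all values in $[1,\infty)$ when $e_1=0$. So $K(x_i,y_z)$ can be made equal to $\exp(Jx_iy_z)$, for any real $J$, up to positive factors that depend on only one of the two variables. Those factors can be adjusted at will through the weights of the parents.

Let $f^*$ be a multiple of $f$ with $f^*>1$, and let $M>0$. Since $\|x-z\|_1$ is an affine function of $x\in\{0,1\}^m$, we can choose the weights so that the joint weight of $(x,y)$ is proportional to
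$$
\prod_z\exp\Big\{y_z\big(\log(f^*(z)-1)-M\|x-z\|_1\big)\Big\}.
$$
Summing over $y$ gives
$$
\prod_z\Big(1+(f^*(z)-1)e^{-M\|x-z\|_1}\Big),
$$
which converges to $f^*(x)$ as $M\to\infty$. (This is the universal approximation property of restricted Boltzmann machines; compare Le Roux and Bengio, 2008.) The density $\tilde f$ of $x$ given the trait values thus converges to $f$.

All other meioses either produce an untyped child or take place in a founder who is homozygous at the trait locus. Hence \eqref{eq:L} reduces to $L_\rho=T_\rho\tilde f(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $\delta>0$ and take the density $F$ on the cube from Theorem~\ref{thm:two}. As the cube is finite, there is $\eps>0$ such that $\max_\rho T_\rho F>A+\eps$ on a set of measure greater than $\min(1,2/A)-\delta$. We apply Proposition~\ref{prop:real} to $F$ and $\eps$. Since $T_\rho$ is a contraction in the supremum norm, $\max_\rho L_\rho>A$ whenever $V$ lies in this set. Under $\P_0$ the vector $V$ is uniform, and the claim follows.
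\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\item Aldaz, J. M. (2011). The weak type $(1,1)$ bounds for the maximal function associated to cubes grow to infinity with the dimension. \emph{Ann. of Math.} 173, 1013--1023.
\item Chotai, J. (1984). On the lod score method in linkage analysis. \emph{Ann. Hum. Genet.} 48, 359--378.
\item Haldane, J. B. S. and Smith, C. A. B. (1947). A new estimate of the linkage between the genes for colour-blindness and haemophilia in man. \emph{Ann. Eugen.} 14, 10--31.
\item Harrow, A. W., Kolla, A. and Schulman, L. J. (2014). Dimension-free $L_2$ maximal inequality for spherical means in the hypercube. \emph{Theory Comput.} 10, 55--75.
\item Kruglyak, L., Daly, M. J., Reeve-Daly, M. P. and Lander, E. S. (1996). Parametric and nonparametric linkage analysis: a unified multipoint approach. \emph{Am. J. Hum. Genet.} 58, 1347--1363.
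\item Le Roux, N. and Bengio, Y. (2008). Representational power of restricted Boltzmann machines and deep belief networks. \emph{Neural Comput.} 20, 1631--1649.
\item Melas, A. D. (2003). The best constant for the centered Hardy--Littlewood maximal inequality. \emph{Ann. of Math.} 157, 647--688.
\item Ming, J., Shen, Y. and Wang, R. (2026). Optimized combination of independent or simultaneous e-values. Preprint.
\item Morton, N. E. (1955). Sequential tests for the detection of linkage. \emph{Am. J. Hum. Genet.} 7, 277--318.
\item Newman, C. M. and Wright, A. L. (1982). Associated random variables and martingale inequalities. \emph{Z. Wahrsch. Verw. Gebiete} 59, 361--371.
\item Ornstein, D. (1968). On the pointwise behavior of iterates of a self-adjoint operator. \emph{J. Math. Mech.} 18, 473--477.
\item Ott, J. (1999). \emph{Analysis of Human Genetic Linkage}, 3rd ed. Johns Hopkins University Press.
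\item Royall, R. (2000). On the probability of observing misleading statistical evidence. \emph{J. Amer. Statist. Assoc.} 95, 760--768.
\item Stein, E. M. and Str\"omberg, J.-O. (1983). Behavior of maximal functions in $\R^n$ for large $n$. \emph{Ark. Mat.} 21, 259--269.
\item Suarez, B. K., Rice, J. and Reich, T. (1978). The generalized sib pair IBD distribution: its use in the detection of linkage. \emph{Ann. Hum. Genet.} 42, 87--94.
\item Tao, T. (2015). Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group. \emph{Forum Math. Sigma} 3, e27.
\end{list}

\end{document}
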